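\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\n}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sub}[1]{\bigskip\centerline{\large\bf #1}\bigskip}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{A formula for the topological complexity of a flat manifold whose holonomy has cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the topological complexity, and all the higher topological complexities, of every closed flat manifold whose holonomy group has cyclic Sylow subgroups. The answer is read off from the action of these subgroups on the lattice of translations.
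\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The topological complexity $\TC=\TC_2$ was introduced by Farber \cite{F1}, and its higher versions $\TC_r$ by Rudyak \cite{R}. Farber \cite{F2} asked for an algebraic description of $\TC$ for aspherical spaces. His problem has been taken up by Grant \cite{G}, Farber and Mescher \cite{FM}, Farber and Oprea \cite{FO}, Dranishnikov \cite{Dr}, and Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO}, among others. It is difficult already for flat manifolds. Cohen and Vandembroucq \cite{CV} settled the case of the Klein bottle, Davis \cite{D} found bounds for its analogues in higher dimensions, and Daundkar, Santhanam and Thandar \cite{DST} treat Seifert manifolds.

We solve Farber's problem for all closed flat manifolds with cyclic holonomy and, more generally, for those whose holonomy group has only cyclic Sylow subgroups. There is no restriction on the dimension or on the holonomy representation. We normalize $\TC_r$ so that it vanishes on a point. Thus the $n$-torus has $\TC_r=(r-1)n$. The remaining manifolds are covered by the following formula.

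\head{Main Theorem:} \textit{Let $M$ be a closed flat $n$-manifold with translation lattice $L$ and holonomy group $F\neq 1$. Suppose that every Sylow subgroup of $F$ is cyclic. Then, for all $r\geq 2$,}
$$\TC_r(M)=rn-\min_{p}\,\big(b_p-\epsilon_p\big).$$

Here $p$ runs over the primes that divide $|F|$. If $P$ is a Sylow $p$-subgroup of $F$ and $C$ is its subgroup of order $p$, then
$$b_p=\mathrm{rank}\,L^P,\qquad
\epsilon_p=\left\{\begin{array}{ll}0 & \mbox{if } H^1(C;L)=0,\\ 1 & \mbox{if } H^1(C;L)\neq 0.\end{array}\right.$$

The hypothesis holds, for instance, when $F$ is cyclic, dihedral of twice odd order, or of square-free order. Every finite group is the holonomy group of some closed flat manifold \cite{AK}. Our first corollary answers, for the manifolds of the theorem, a question of Farber and Oprea \cite{FO} about the generating function of the numbers $\TC_r$.

\head{Corollary 1:} \textit{For $M$ as above, $\sum_{r\geq 1}\TC_{r+1}(M)\,x^r=Q(x)/(1-x)^2$, where $Q$ is an integral polynomial with $Q(1)=n=\mathrm{cat}(M)$.}

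\head{Example:} Let $\varphi\in GL(n-1,\Z)$ have finite order. The mapping torus of $\varphi:T^{n-1}\rightarrow T^{n-1}$ is flat, with $F=\langle\varphi\rangle$ and $L=\Z^{n-1}\oplus\Z$, so the theorem applies to all these manifolds.

For $\varphi=-1$ we get the $n$-dimensional Klein bottle $K_n$. Here $b_2=\epsilon_2=1$, and so $\TC(K_n)=2n$. The bounds in \cite{D} are $n+2\leq\TC(K_n)\leq 2n$.

For an example of composite order take $n=6$. Let $\varphi$ be the direct sum of $(-1)$ and a cyclic permutation of four coordinates. Let $\varphi'$ be the direct sum of $\mathrm{diag}(1,-1,-1)$ and a plane rotation of order four. These matrices are conjugate over $\Q$, and both have $b_2=2$. However $\epsilon_2=0$ for $\varphi$ and $\epsilon_2=1$ for $\varphi'$. The two mapping tori have $\TC_r=6r-2$ and $\TC_r=6r-1$, respectively.

\head{Corollary 2:} \textit{Let $M$ and $M'$ be as in the Main Theorem, of dimensions $n$ and $n'$, with holonomy groups of coprime orders. Then}
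$$\TC_r(M\times M')=\max\big\{\,\TC_r(M)+(r-1)n',\ \TC_r(M')+(r-1)n\,\big\}.$$

For the upper bound we collapse to points the members of a parallel family of affine subspaces of $\R^{rn}$, and study the induced action on the quotient. Parallel lines are treated in this way by Farrell and Jones \cite{FJ} and by Alves and Ontaneda \cite{AO}. The use of central subgroups and of torus actions to bound $\TC$ is due to Grant \cite{G}; see \cite{DST} for $r>2$. His criterion for torus actions puts a condition on every isotropy group. We show that in our situation only the subgroups of prime order matter. The primes are then put together with the stable cohomotopy Euler class and the transfer.

For the lower bound we sort the simplices of a join by the direction of their isotropy groups. This gives an equivariant map to a finite graph, built from the points and lines of the plane over $\F_p$. The obstructions are calculated in this graph, by an argument of the kind used in Borel's localization theorem. Holonomy groups with a non-cyclic Sylow subgroup are not treated here.

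Section 1 fixes the notation and states the results that we quote. Section 2 deals with roots of translations in a Bieberbach group. The upper bound is obtained in Section 3. In Section 4 we describe the isotropy groups of the join and construct the map to the graph. Section 5 contains the calculation of the obstructions, which gives the lower bound. The statements above are deduced in Section 6.

\section{Preliminaries}

Write $M=V/\pi$, where $V=\R^n$ and $\pi$ is a torsion-free crystallographic group. Its translations form the lattice $L\subset V$, and $F=\pi/L$ acts faithfully on $L$. The image in $F$ of an element of $\pi$ is its \textit{holonomy}. For $G<F$, the preimage of $G$ in $\pi$ is denoted by $\pi_G$. Inside $L$ we often use additive notation. A superscript that is a group indicates fixed points.

Fix $r\geq 2$ and put
$$\Gamma=\pi^r,\qquad X=V^r,\qquad N=rn.$$
The diagonal embeddings $\pi\rightarrow\Gamma$ and $V\rightarrow X$ are both called $\Delta$. Let $\Omega=\Gamma/\Delta\pi$. If $(y_1,\dots,y_r)\in\Gamma$ fixes a point of $\Omega$, then $y_1,\dots,y_r$ are conjugate in $\pi$.

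Let $J_k$ be the join of $k+1$ copies of $\Omega$. It is a $(k-1)$-connected simplicial complex of dimension $k$. The isotropy group $\Gamma_\sigma$ of a simplex $\sigma$ fixes each vertex of $\sigma$.

By definition, $\TC_r(M)$ is the least $k$ such that $M^r$ is covered by $k+1$ open sets, each of which deforms into the diagonal. Since $M$ is aspherical, this is the sectional category of the covering $X/\Delta\pi\rightarrow X/\Gamma$. Schwarz's description of the sectional category by joins takes the following form.

\head{Proposition 1.1:} (see \cite{S}, \cite{FO}) \textit{$\TC_r(M)\leq k$ if and only if there is a $\Gamma$-map $X\rightarrow J_k$.}

\medskip
For a non-empty $G$-set $S$, let $I(S)$ be the kernel of the augmentation $\Z[S]\rightarrow\Z$, and let $v(S)\in H^1(G;I(S))$ be the class of the extension $0\rightarrow I(S)\rightarrow\Z[S]\rightarrow\Z\rightarrow 0$. The primary obstruction to an equivariant map into the join of $m$ copies of $S$ is $v(S)^m$. In the top dimension it is the only obstruction:

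\head{Proposition 1.2:} (see \cite{S}, \cite{CF}) \textit{Let $Z$ be a contractible free $G$-complex of dimension $m\geq 3$. If $v(S)^m=0$ in $H^m(G;I(S)^{\otimes m})$, then there is a $G$-map from $Z$ to the join of $m$ copies of $S$.}

\medskip
A fibration over a complex $B$ determines a cohomology theory $h^*$ on spaces over $B$, whose coefficients are the suspension spectra of the unreduced suspensions of the fibres. It has a \textit{stable cohomotopy Euler class} $e\in h^0(B)$, which is natural under pullback.

\head{Proposition 1.3:} (see \cite{KW}, Section 3) \textit{If the fibration has a section, then $e=0$. The converse holds if the fibre is $(k-1)$-connected and $\dim B\leq 2k-1$.}

\medskip
From the theory of finite groups we need the theorem of H\"older, Burnside and Zassenhaus.

\head{Proposition 1.4:} (see \cite{H}, Theorem 9.4.3) \textit{A finite group with cyclic Sylow subgroups is a semidirect product of two cyclic groups of coprime orders.}

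\medskip
Our reference for the cohomology of groups is \cite{B}. If $D_*$ is a bounded chain complex of $G$-modules, $\HH^i(G;D_*)$ denotes its hypercohomology. It is the abutment of a spectral sequence whose first page has the groups $H^{j}(G;D_l)$ in total degree $j-l$.

\section{Roots of translations}

From now on $F\neq 1$ has cyclic Sylow subgroups. Fix a prime $p$ dividing $|F|$ and a Sylow $p$-subgroup $P$, of order $p^f$. Write $b=b_p$ and $\epsilon=\epsilon_p$. Choose $t\in\pi_P$ whose holonomy generates $P$, and put
$$a=t^{p^{f-1}},\qquad z=a^p,\qquad A=L^P.$$
The holonomy $g$ of $a$ generates $C$. The group $A$ is a direct summand of $L$ and is central in $\pi_P$. It contains $z\neq 0$, and it is not all of $L$. Hence $1\leq b\leq n-1$.

Let $\nu=1+g+\dots+g^{p-1}$, acting on $L$. Then
$$\hat H^0(C;L)=L^C/\nu L\qquad\mbox{and}\qquad H^1(C;L)=\ker\nu/(1-g)L$$
are finite dimensional vector spaces over $\F_p$. Let $\kappa$ be the class of $z$ in $\hat H^0(C;L)$. For $\ell\in L$ and $0<i<p$ we have
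$$(\ell a^i)^p=\nu\ell+iz.\eqno(1)$$

\head{Lemma 2.1:} \textit{The class $\kappa$ is not zero. If $y\in\pi$ has holonomy $g^i$ and $y^p\in L^C$, then the class of $y^p$ in $\hat H^0(C;L)$ is $i\kappa$.}

\head{Proof:} If $z=-\nu\ell$, then $\ell a$ has order $p$ by (1). This is impossible in $\pi$. The second statement follows from (1) when $0<i<p$. When $i=0$, the element $y$ lies in $L$ and $py\in L^C$. Then $y\in L^C$, and $py=\nu y$. \done

\head{Lemma 2.2:} \textit{There is a direct summand $A_0$ of $A$, of rank $b-1$, such that $\pi_P/A_0$ is torsion-free.}

\head{Proof:} Choose a linear map $\lambda:\hat H^0(C;L)\rightarrow\F_p$ with $\lambda(\kappa)=1$. It induces a surjection $A\rightarrow\F_p$, whose kernel contains a direct summand $A_0$ of $A$ of rank $b-1$. Since $L/A_0$ is torsion-free, finite subgroups of $\pi_P/A_0$ embed in $P$. So if there is torsion, there is $y\in\pi_P$ with holonomy $g^i\neq 1$ and $y^p\in A_0$. By Lemma 2.1, $\lambda$ takes the value $i\neq 0$ on the class of $y^p$. This contradicts the choice of $A_0$. \done

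The next lemma explains the meaning of $\epsilon$.

\head{Lemma 2.3:}

\n{\bf (a)} \textit{Suppose $\epsilon=0$. If $y,y'\in\pi_P$ and $y^p=(y')^p\in A$, then $y$ and $y'$ are conjugate by an element of $L$.}

\n{\bf (b)} \textit{Suppose $\epsilon=1$. Then there is $a'\in\pi_P$, with $(a')^p=z$, that is not conjugate to $a$ in $\pi$.}

\head{Proof of (a):} The holonomies of $y$ and $y'$ lie in $C$. By Lemma 2.1 they are equal, say to $g^i$. If $g^i=1$, then $y=y'$, because $L$ is torsion-free. Otherwise $y'=\ell y$, with $\nu\ell=0$ by (1). Since $\ker\nu=(1-g)L=(1-g^i)L$, we can write $\ell=(1-g^i)\ell'$. Conjugation by $\ell'$ carries $y$ to $y'$.

\head{Proof of (b):} Let $\mathcal R$ be the set of elements of $\pi$ with holonomy $g$ and $p$-th power $z$. By (1), $\mathcal R=\{\ell a\,;\ \nu\ell=0\}$. Hence the set $\mathcal R/L$ of its $L$-conjugacy classes is in bijection with $H^1(C;L)$, and its cardinality is divisible by $p$.

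Let $G<F$ consist of the elements that commute with $g$ and fix $z$. It acts on $\mathcal R/L$ by conjugation. It contains $P$, and $P$ fixes the class of $a$ because $t$ commutes with $a$. So the $G$-orbit of this class has cardinality prime to $p$, and there is $a'\in\mathcal R$ whose class lies outside it. An element of $\pi$ conjugating $a$ to $a'$ would have its holonomy in $G$. Therefore no such element exists. \done

Let $\Aff$ be the group of maps $u\mapsto\mu u+\beta$ of $\F_p$, where $\mu\neq 0$. We call $\mu$ the \textit{slope}, and write $\Aff_1$ for the subgroup of maps of slope one.

\head{Lemma 2.4:} \textit{There is a homomorphism $\rho:F\rightarrow\Aff$ that maps each Sylow $p$-subgroup onto $\Aff_1$. For $G<F$ it has the following properties.}

\n{\bf (a)} \textit{If $G$ contains no Sylow $p$-subgroup of $F$, then $\rho(G)$ has order prime to $p$. It is trivial or it fixes exactly one point of $\F_p$.}

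\n{\bf (b)} \textit{If $G$ contains a Sylow $p$-subgroup $P'$ of $F$ and fixes $V^{P'}$ pointwise, then $\rho(G)=\Aff_1$.}

\head{Proof:} By Proposition 1.4, $F=F'\rtimes F''$ with $F'$ and $F''$ cyclic of coprime orders. If $p$ divides $|F''|$, take a surjection $F\rightarrow F''\rightarrow\Aff_1$. If $p$ divides $|F'|$, then $F$ maps onto $\F_p\rtimes F''$, which acts on $\F_p$ by affine maps. In both cases we obtain $\rho$.

In (a), a Sylow $p$-subgroup of $G$ is a proper subgroup of a cyclic Sylow subgroup of $F$, so $\rho$ kills it. Thus $\rho(G)$ has order prime to $p$, and it fixes the barycentre of any of its orbits. An affine map that fixes two points of $\F_p$ is the identity.

In (b) we may assume $P'=P$. The group $G_1=G\cap\rho^{-1}(\Aff_1)$ is normal in $G$ and contains $P$. The Frattini argument gives $G=G_1N_G(P)$. Let $h\in N_G(P)$, and let $\mu$ be the slope of $\rho(h)$. Conjugation by $h$ is a power map on $P$, with exponent congruent to $\mu$ modulo $p$. Hence the conjugate of $a$ by a lift of $h$ has holonomy $g^\mu$. Its $p$-th power is $hz=z$. Lemma 2.1 gives $\mu\kappa=\kappa$, so $\mu=1$. \done

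\section{Collapsing the central directions}

Put $\Lambda=(\pi_P)^r$. This is a subgroup of $\Gamma$ of index prime to $p$, and $\Delta A$ is central in it. Collapse to a point each affine subspace of $X$ parallel to $\Delta(A_0\otimes\R)$, and call the resulting Euclidean space $\bar X$. Doing the same with $\Delta(A\otimes\R)=\Delta V^P$ we get a Euclidean space $\hat X$. With $m=N-b+1$, we have
$$\dim\bar X=m,\qquad \dim\hat X=m-1.$$
Note that $m\geq n+2\geq 3$. The groups
$$\bar\Lambda=\Lambda/\Delta A_0\qquad\mbox{and}\qquad\hat\Lambda=\Lambda/\Delta A$$
act by isometries on $\bar X$ and $\hat X$. In each of them the image of $L^r$ has finite index and acts as a lattice of translations, so the actions are proper and cocompact.

The group $\bar\Lambda$ is torsion-free. Indeed, if a non-trivial power of $(y_1,\dots,y_r)$ lies in $\Delta A_0$, then every $y_i$ lies in $A_0$ by Lemma 2.2, and therefore all the $y_i$ are equal. So $\bar\Lambda$ acts freely on $\bar X$.

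Let $S=\Omega^{\Delta A}$. It is a non-empty $\hat\Lambda$-set.

\sub{The action of $\hat\Lambda$ on $\hat X$}

\head{Lemma 3.1:} \textit{Let $\hat\Lambda\rightarrow P$ send the class of $(y_1,\dots,y_r)$ to the holonomy of $y_1$. The kernel of this homomorphism is torsion-free.}

\head{Proof:} Let $y=(y_1,\dots,y_r)$ have $y_1\in L$ and $y^j\in\Delta A$, with $j>0$. Then $y_1\in A$, because $A$ is a direct summand of $L$. The $j$-th power of $y\,\Delta(y_1)^{-1}$ is trivial. Since $\Lambda$ is torsion-free, $y=\Delta(y_1)$. \done

In particular the finite subgroups of $\hat\Lambda$ are cyclic $p$-groups.

\head{Lemma 3.2:} \textit{Suppose $\epsilon=0$. Let $K<\hat\Lambda$ have order $p$, and let $G$ be its normalizer. Then}

\n{\bf (a)} \textit{$S^K$ is not empty.}

\n{\bf (b)} \textit{The dimension $d$ of $\hat X^K$ satisfies $m\geq d+2f+1$.}

\n{\bf (c)} \textit{For every $G/K$-module $B$, the inflation $H^m(G/K;B)\rightarrow H^m(G;B)$ is zero.}

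\head{Proof of (a):} Let $y=(y_1,\dots,y_r)\in\Lambda$ represent a generator of $K$. Then $y^p\in\Delta A$. By Lemma 2.3(a), an element of $L^r$ conjugates $y$ to $\Delta(y_1)$. This element centralizes $\Delta A$. Hence $\langle y,\Delta A\rangle$ is conjugate to a subgroup of $\Delta\pi$, and it fixes a point of $\Omega$.

\head{Proof of (b):} By the above and Lemma 3.1, the holonomy of each $y_i$ generates $C$. So $\hat X^K$ is an affine subspace of dimension $d=r\dim V^C-b$, and
$$m-1-d=r\dim(V/V^C).$$
The representation $V/V^C$ of $P$ is non-zero and is defined over $\Q$. The eigenvalues on it of a generator of $P$ are primitive roots of unity of order $p^f$. Its dimension is therefore at least $p^{f-1}(p-1)\geq f$. Now use $r\geq 2$.

\head{Proof of (c):} Let $\bar G$ and $Z_1$ be the preimages of $G$ and $K$ in $\bar\Lambda$, and let $Z_0=\Delta A/\Delta A_0$. The group $Z_0$ is infinite cyclic and central, and it has index $p$ in the torsion-free group $Z_1$. So $Z_1$ is infinite cyclic. It is normal in $\bar G$, and $\bar G$ centralizes $Z_0$, so $Z_1$ is central in $\bar G$. We have two central extensions
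$$1\rightarrow Z_0\rightarrow\bar G\rightarrow G\rightarrow 1,\qquad 1\rightarrow Z_1\rightarrow\bar G\rightarrow G/K\rightarrow 1,$$
with classes $u_0\in H^2(G;\Z)$ and $u_1\in H^2(G/K;\Z)$. The pullback to $G$ of the second extension is the pushout of the first along $Z_0\subset Z_1$. With compatible generators, the inflation of $u_1$ is thus $p\,u_0$.

The group $\bar G$ acts freely and properly on the preimage of $\hat X^K$ in $\bar X$, which is an affine space of dimension $d+1$. Hence, in the Gysin sequence
$$H^{i-2}(G/K;B)\stackrel{u_1}{\longrightarrow}H^i(G/K;B)\longrightarrow H^i(\bar G;B),$$
the last group vanishes for $i>d+1$. By (b) this applies to $i=m,m-2,\dots,m-2f+2$. So every class in $H^m(G/K;B)$ is a multiple of $u_1^f$, and its inflation is divisible by $p^f$.

On the other hand, by Lemma 3.1, $G$ has a torsion-free subgroup whose index divides $p^f$. This subgroup acts freely on $\hat X^K$, so its cohomological dimension is at most $d<m$. By the transfer, $p^f$ annihilates $H^m(G;B)$. Therefore the inflation is zero. \done

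\sub{Equivariant maps to the join}

\head{Proposition 3.3:} \textit{There is a $\Lambda$-map $X\rightarrow J_{N-b+\epsilon}$.}

\head{Proof:} We construct a $\bar\Lambda$-map from $\bar X$ to the join of $m+\epsilon$ copies of $S$. This is enough, since that join is contained in $J_{N-b+\epsilon}$ and the collapsing map $X\rightarrow\bar X$ is $\Lambda$-equivariant.

\head{First case:} $\epsilon=1$.

The join of $m+1$ copies of $S$ is $(m-1)$-connected, and $\bar X$ is a free $\bar\Lambda$-complex of dimension $m$. So the map exists.

\head{Second case:} $\epsilon=0$.

Put $B=I(S)^{\otimes m}$. By Proposition 1.2 it suffices to show that $v(S)^m$ vanishes in $H^m(\hat\Lambda;B)$, for then its inflation to $\bar\Lambda$ vanishes too.

Let $\mathcal S\subset\hat X$ be the set of points with non-trivial isotropy. Such an isotropy group has exactly one subgroup of order $p$. Hence $\mathcal S$ is the disjoint union of the affine subspaces $\hat X^K$, where $K$ runs over the subgroups of order $p$ of $\hat\Lambda$. The pair $(\hat X,\mathcal S)$ is built from free cells of dimension less than $m$, so $H^m_{\hat\Lambda}(\hat X,\mathcal S;B)=0$. It follows that the restriction
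$$H^m(\hat\Lambda;B)=H^m_{\hat\Lambda}(\hat X;B)\longrightarrow H^m_{\hat\Lambda}(\mathcal S;B)=\prod_{K}H^m(N_{\hat\Lambda}(K);B)$$
is injective. The product has one factor for each conjugacy class.

Fix $K$ and let $G=N_{\hat\Lambda}(K)$. By Lemma 3.2(a), $S^K$ is a non-empty $G/K$-set. By naturality, the restriction of $v(S)^m$ to $G$ is obtained from $v(S^K)^m\in H^m(G/K;I(S^K)^{\otimes m})$ by inflation, followed by the change of coefficients $I(S^K)^{\otimes m}\rightarrow B$. It is zero by Lemma 3.2(c). \done

To combine the different primes we use the following consequence of Proposition 1.3.

\head{Proposition 3.4:} \textit{Let $N\leq 2k-1$. Suppose that, for every prime $q$, there are a subgroup $\Gamma'<\Gamma$ of finite index prime to $q$ and a $\Gamma'$-map $X\rightarrow J_k$. Then $\TC_r(M)\leq k$.}

\head{Proof:} The $\Gamma$-maps $X\rightarrow J_k$ are the sections of the bundle $X\times_\Gamma J_k\rightarrow M^r$, whose fibre is $(k-1)$-connected. Let $e\in h^0(M^r)$ be its stable cohomotopy Euler class. The group $h^0(M^r)$ is a module over the stable cohomotopy ring $\pi^0_s(M^r)$.

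Let $\Gamma'$ be as in the statement, of index $j$, and let $\psi:X/\Gamma'\rightarrow M^r$ be the covering. Then $\psi^*e=0$. The transfer of $\psi$ satisfies $\psi_!\psi^*e=\psi_!(1)\cdot e$ (see \cite{CJ}, Part II). Now $\psi_!(1)=j-\eta$, where $\eta\in\pi^0_s(M^r)$ restricts to zero on a point. Such an $\eta$ is nilpotent, because $M^r$ is a finite connected complex. From $je=\eta e$ we conclude that a power of $j$ annihilates $e$.

Thus, for every prime $q$, the class $e$ is annihilated by an integer prime to $q$. So $e=0$, and Propositions 1.3 and 1.1 give the result. \done

\section{Isotropy in the join}

In this section $k$ is arbitrary and $Y=J_k$. We keep $p$, $P$ and $\rho$ as in Section 2.

\sub{The direction of a simplex}

The \textit{direction} of a simplex $\sigma$ of $Y$ is the linear subspace $W_\sigma\subset V^r$ spanned by $\Gamma_\sigma\cap L^r$. If $\gamma\in\Gamma$ has holonomy $(g_1,\dots,g_r)$, then the translations that fix $\gamma\Delta\pi\in\Omega$ are the vectors $(g_1\ell,\dots,g_r\ell)$, $\ell\in L$. For a general simplex, $\Gamma_\sigma\cap L^r$ is an intersection of direct summands of $L^r$ of this form. We list some immediate consequences.

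\medskip
\n{\bf (i)} $\Gamma_\sigma\cap L^r=W_\sigma\cap L^r$. This group has finite index in the torsion-free group $\Gamma_\sigma$, so $\Gamma_\sigma$ has cohomological dimension $\dim W_\sigma$.

\medskip
\n{\bf (ii)} There are a subspace $U_\sigma\subset V$ and elements $h_2,\dots,h_r\in F$ with
$$W_\sigma=\{(w,h_2w,\dots,h_rw)\,;\ w\in U_\sigma\}.$$
Let $F_\sigma$ be the subgroup of $F$ that fixes $U_\sigma$ pointwise. The coset $Q_\sigma=h_2F_\sigma$ depends only on $W_\sigma$.

\medskip
\n{\bf (iii)} If $\tau$ is a face of $\sigma$, then $W_\tau\supset W_\sigma$, $F_\tau<F_\sigma$ and $Q_\tau\subset Q_\sigma$.

\medskip
\n{\bf (iv)} If $\gamma\in\Gamma$ has holonomy $(g_1,\dots,g_r)$, then $W_{\gamma\sigma}=(g_1,\dots,g_r)W_\sigma$ and $Q_{\gamma\sigma}=g_2Q_\sigma g_1^{-1}$.

\medskip
The simplices with $\dim W_\sigma\geq j$ form a $\Gamma$-subcomplex $Y_j$ of $Y$. We call a simplex $\sigma$ of $Y_b$ \textit{special} if $F_\sigma$ contains a Sylow $p$-subgroup $P'$ of $F$. In that case $U_\sigma\subset V^{P'}$, and comparing dimensions we find $U_\sigma=V^{P'}$. By (ii), $W_\sigma$ then belongs to the finite set
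$$\mathcal W=\{(g_1,\dots,g_r)\,\Delta V^P\,;\ g_1,\dots,g_r\in F\},$$
on which $\Gamma$ acts transitively.

By (iii), the simplices of $Y_b$ that are not special form a $\Gamma$-subcomplex $Y'$. Since special directions have dimension $b$, we have
$$Y_{b+1}\subset Y'\subset Y_b.$$
For the same reason, a special face of a special simplex has the same direction as that simplex.

\sub{A graph over $\F_p$}

By a \textit{line} we mean the graph in $\F_p^2$ of an element of $\Aff$. Let $\cG$ be the graph whose vertices are the points of $\F_p^2$ and the lines, with an edge joining each line to each of its points. Form $\cG^+$ by adding, for each $\mu\in\F_p-\{0\}$, a vertex $\infty_\mu$ joined to the $p$ lines of slope $\mu$. An element of $\Gamma$ with holonomy $(g_1,\dots,g_r)$ acts on $\F_p^2$ by $\rho(g_1)\times\rho(g_2)$. This defines an action of $\Gamma$ on the pair $(\cG^+,\cG)$.

For a simplex $\sigma$ of $Y_b$, regard the coset $\rho(Q_\sigma)$ as a set of lines. By Lemma 2.4 there are three possibilities, and in each of them we define a vertex $\phi(\sigma)$ of $\cG^+$.

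\medskip
\n{\bf (1)} $\rho(F_\sigma)$ is trivial. Then $\rho(Q_\sigma)$ consists of one line, and this line is $\phi(\sigma)$.

\medskip
\n{\bf (2)} $\rho(F_\sigma)$ is non-trivial, of order prime to $p$. It fixes exactly one point of $\F_p$, so the lines of $\rho(Q_\sigma)$ have exactly one common point. This point is $\phi(\sigma)$.

\medskip
\n{\bf (3)} $\sigma$ is special, and $\rho(F_\sigma)=\Aff_1$. Then $\rho(Q_\sigma)$ consists of all the lines of some slope $\mu$, and $\phi(\sigma)=\infty_\mu$.

\head{Lemma 4.1:} \textit{$\phi$ defines a $\Gamma$-equivariant simplicial map from the barycentric subdivision of $(Y_b,Y')$ to $(\cG^+,\cG)$.}

\head{Proof:} Equivariance follows from (iv). Let $\tau$ be a face of $\sigma$, so that $\rho(F_\tau)<\rho(F_\sigma)$ and $\rho(Q_\tau)\subset\rho(Q_\sigma)$. If $\tau$ is of type (2) or (3), then $\sigma$ is of the same type and $\phi(\sigma)=\phi(\tau)$. If $\tau$ is of type (1), then $\phi(\sigma)$ is the line $\phi(\tau)$ or a vertex adjacent to it. Hence a chain of faces is sent to a vertex or onto an edge of $\cG^+$. The simplices of $Y'$ are of types (1) and (2), so they are sent into $\cG$. \done

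\section{Calculation of the obstructions}

In this section all chain complexes have coefficients in $R=\Z_{(p)}$. Let $Z$ be a finite dimensional $G$-complex. A \textit{homological fixed point} of $G$ in $Z$ is a class in $\HH^0(G;C_*(Z))$ that the augmentation maps to $1\in H^0(G;R)=R$.

Homological fixed points can be restricted to subgroups and pushed forward along equivariant maps. A contractible complex has one. If $Z'\subset Z$ is an invariant subcomplex, and a homological fixed point in $Z$ maps to zero in $\HH^0(G;C_*(Z,Z'))$, then it lifts to a homological fixed point in $Z'$.

\head{Lemma 5.1:}

\n{\bf (a)} \textit{Let $\Gamma'$ have finite index in $\Gamma$. Let $T$ be a $\Gamma'$-set whose isotropy groups have cohomological dimension at most $d$. Then $H^i(\Gamma';R[T])=0$ for $i<N-d$.}

\n{\bf (b)} \textit{If $\TC_r(M)\leq k\leq N-j$, then $\Gamma$ has a homological fixed point in the subcomplex $Y_j$ of $Y=J_k$.}

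\head{Proof:} The closed $N$-manifold $X/\Gamma'$ is aspherical. By Poincar\'e duality and Shapiro's lemma, $H^i(\Gamma';R[T])$ is a direct sum of groups $H_{N-i}(H;R^w)$, where $H$ is an isotropy group and $w$ is the orientation character. This gives (a).

In (b), Proposition 1.1 provides a $\Gamma$-map $X\rightarrow Y$, and hence a homological fixed point in $Y$. By (i), the simplices outside $Y_j$ have isotropy groups of cohomological dimension at most $j-1$. They have dimension $l\leq N-j$. So $H^l(\Gamma;C_l(Y,Y_j))=0$ for all $l$, by (a). Therefore $\HH^0(\Gamma;C_*(Y,Y_j))=0$. \done

Put $t_1=(t,1,1,\dots,1)$ and $t_2=(1,t,1,\dots,1)$. They generate a subgroup $\Theta\cong\Z^2$ of $\Lambda$.

\sub{The obstruction in $\cG$}

\head{Lemma 5.2:} \textit{$\Theta$ has no homological fixed point in $\cG$.}

\head{Proof:} The group $\Theta$ acts through a surjection onto the group $E=\F_p^2$ of translations of the plane. Let $x_1,x_2\in H^1(E;\F_p)$ be the coordinates. Define $\omega\in H^2(E;\F_p)$ by
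$$\omega=x_1x_2\ \mbox{ if $p$ is odd},\qquad\omega=x_1(x_1+x_2)\ \mbox{ if $p=2$}.$$
The image of $\omega$ in $H^2(\Theta;\F_p)$ is not zero.

The group $E$ acts freely on the points of the plane and on the edges of $\cG$. The isotropy group of a line has order $p$, and $\omega$ restricts to zero on it. For odd $p$ this is because a product of two classes of degree one vanishes in the cohomology of $\Z/p$. For $p=2$ it is because every line has slope one. Since the edges have trivial isotropy, $H^2_E(\cG;\F_p)$ embeds in the product of the second cohomology groups of the isotropy groups of the vertices. So $\omega$ maps to zero in $H^2_E(\cG;\F_p)$, and therefore also in $H^2_\Theta(\cG;\F_p)$.

A homological fixed point would split the augmentation $C_*(\cG)\rightarrow R$ in the derived category of $R\Theta$-modules. Then $H^2(\Theta;\F_p)\rightarrow H^2_\Theta(\cG;\F_p)$ would be injective, and we have just seen that it is not. \done

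\sub{The terms of the special simplices}

For $W\in\mathcal W$, let $D_*(W)\subset C_*(Y_b,Y')$ be spanned by the special simplices of direction $W$. By Section 4 there is a decomposition of chain complexes
$$C_*(Y_b,Y')=\bigoplus_{W\in\mathcal W}D_*(W).$$
The complex $C_*(\cG^+,\cG)$ is also a direct sum, with one summand for each slope $\mu$. This summand is the augmentation map, from degree one to degree zero, of the free $R$-module on the lines of slope $\mu$. It is quasi-isomorphic to its kernel $I_\mu$, placed in degree one.

Subdivision followed by $\phi$ is a $\Gamma$-equivariant chain map
$$\phi_*:C_*(Y_b,Y')\rightarrow C_*(\cG^+,\cG).$$
It sends each $D_*(W)$ into a single summand. For $D_*=D_*(\Delta V^P)$ this is the summand of slope one. Both $D_*$ and that summand are $\Lambda$-invariant. Writing $I=I_1$, we obtain a homomorphism
$$\phi_*:\HH^0(\Lambda;D_*)\longrightarrow H^1(\Lambda;I).\eqno(2)$$
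We study its target first, and then its source.

Let $\zeta$ be a primitive $p$-th root of unity. For $y\in\pi_P$, the image under $\rho$ of the holonomy of $y$ is a map $u\mapsto u+x(y)$. Then $I\cong R[\zeta]$, where $(y_1,\dots,y_r)\in\Lambda$ acts as multiplication by $\zeta^{x(y_2)-x(y_1)}$. The quotient $I/(1-\zeta)I$ is the trivial module $\F_p$.

\head{Lemma 5.3:} \textit{Restriction followed by reduction of the coefficients is an injection $H^1(\Lambda;I)\rightarrow H^1(\langle t_1\rangle;\F_p)$.}

\head{Proof:} The module $I\otimes\Q=\Q(\zeta)$ is an external tensor product, over $\Q(\zeta)$, of one-dimensional modules of the $r$ factors of $\Lambda$. The first two of them have no non-zero invariants. By the K\"unneth formula, $H^i(\Lambda;\Q(\zeta))=0$ for $i=0,1$. The same is true for $\langle t_1\rangle$, whose generator acts by a primitive $p$-th root of unity. Hence, for both groups, $H^1(\,\cdot\,;I)$ is naturally the group of invariants of $\Q(\zeta)/I$. For both, these invariants are $(1-\zeta)^{-1}I/I$. So restriction is an isomorphism. Finally $H^1(\langle t_1\rangle;I)=I/(1-\zeta)I$, and this group maps isomorphically to $H^1(\langle t_1\rangle;\F_p)$. \done

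By (i), the group $\Delta A$ fixes every simplex of direction $\Delta V^P$, and has finite index in its isotropy group. Thus $D_*$ is a complex of permutation modules of $\hat\Lambda=\Lambda/\Delta A$, with finite isotropy groups.

\head{Lemma 5.4:} \textit{Let $k=N-b$. Then the inflation $\HH^0(\hat\Lambda;D_*)\rightarrow\HH^0(\Lambda;D_*)$ is an isomorphism.}

\head{Proof:} By Lemma 5.1(a), $H^i(\Lambda;D_l)=0$ for $i<k$ and all $l$. Consider the Lyndon--Hochschild--Serre spectral sequence of $\Delta A<\Lambda$ with coefficients in $D_l$. The group $\Delta A\cong\Z^b$ is central and acts trivially on $D_l$, so the term $E_2^{i,j}$ is a sum of $\binom{b}{j}$ copies of $H^i(\hat\Lambda;D_l)$. Consequently, if $H^i(\hat\Lambda;D_l)=0$ for all $i<i_0$, then inflation is an isomorphism in degree $i_0$. By induction, $H^i(\hat\Lambda;D_l)=0$ for $i<k$, and $H^k(\hat\Lambda;D_l)\cong H^k(\Lambda;D_l)$.

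The complex $D_*$ vanishes above degree $k$. So, for $G=\Lambda$ and for $G=\hat\Lambda$, the spectral sequence of Section 1 gives
$$\HH^0(G;D_*)=\ker\big(H^k(G;D_k)\rightarrow H^k(G;D_{k-1})\big).$$
Inflation identifies these two kernels. \done

\head{Lemma 5.5:} \textit{Let $k=N-b$ and $\epsilon=1$. Then the homomorphism {\rm (2)} is zero.}

\head{Proof:} Let $\alpha\in\HH^0(\Lambda;D_*)$. By Lemma 5.4 it is the inflation of a class $\hat\alpha$. Since $\Delta A$ acts trivially on $\cG^+$, the class $\phi_*\alpha$ is the inflation of $\theta=\phi_*\hat\alpha\in H^1(\hat\Lambda;I)$.

Take $a'$ from Lemma 2.3(b) and put
$$s=(a,a',a,\dots,a)\in\Lambda.$$
Then $s^p=\Delta z$, and $s$ commutes with $t_1$. The images of $t_1$ and $s$ generate a subgroup $\Sigma\cong\Z\times\Z/p$ of $\hat\Lambda$. Its only non-trivial finite subgroup is generated by the image of $s$. As $a$ and $a'$ are not conjugate in $\pi$, the element $s$ fixes no point of $\Omega$, and hence no simplex of $Y$. It follows that every $D_l$ is a free $R\Sigma$-module.

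A free $R\Sigma$-module is coinduced from the subgroup $\Z$ of finite index, so its cohomology vanishes above degree one. Therefore $\HH^2(\Sigma;D_*)=0$. Let $u\in H^2(\Sigma;R)$ be the pullback of a generator of $H^2(\Z/p;R)$. Then $u\cup\hat\alpha|_\Sigma=0$, and so
$$u\cup\theta|_\Sigma=0\quad\mbox{in } H^3(\Sigma;I).$$
Reduce the coefficients to $\F_p$. Multiplication by $u$ is injective on
$$H^*(\Sigma;\F_p)=H^*(\Z;\F_p)\otimes H^*(\Z/p;\F_p).$$
Hence the reduction of $\theta|_\Sigma$ is zero. In particular $\phi_*\alpha$ maps to zero in $H^1(\langle t_1\rangle;\F_p)$. By Lemma 5.3, $\phi_*\alpha=0$. \done

\head{Proposition 5.6:} \textit{$\TC_r(M)\geq N-b+\epsilon$.}

\head{Proof:} Suppose first that $\TC_r(M)\leq N-b-1$, and take $k=N-b-1$. By Lemma 5.1(b), $\Gamma$ has a homological fixed point in $Y_{b+1}\subset Y'$. By Lemma 4.1 it has one in $\cG$, contrary to Lemma 5.2. So $\TC_r(M)\geq N-b$.

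Now let $\epsilon=1$, suppose that $\TC_r(M)=N-b$, and take $k=N-b$. Put $F_0=\rho^{-1}(\Aff_1)$ and $\Gamma_0=(\pi_{F_0})^r$. Then $\Gamma_0$ is normal in $\Gamma$, contains $\Lambda$, and fixes each vertex $\infty_\mu$.

\head{Claim:} \textit{$\phi_*:\HH^0(\Gamma_0;C_*(Y_b,Y'))\rightarrow\HH^0(\Gamma_0;C_*(\cG^+,\cG))$ is zero.}

\head{Proof of Claim:} For $W\in\mathcal W$, let $\Gamma_W$ be the stabilizer of $W$ in $\Gamma_0$. By Shapiro's lemma, the source of $\phi_*$ is generated by the corestrictions of the classes in the groups $\HH^0(\Gamma_W;D_*(W))$. Corestriction commutes with $\phi_*$. So it is enough to show that
$$\phi_*:\HH^0(\Gamma_W;D_*(W))\rightarrow\HH^0(\Gamma_W;C_*(\cG^+,\cG))$$
is zero for each $W$. The group $\Gamma$ normalizes $\Gamma_0$, commutes with $\phi_*$ and is transitive on $\mathcal W$. Thus we may assume $W=\Delta V^P$. Then $\Lambda$ is a subgroup of $\Gamma_W$ of index prime to $p$. Our coefficients are $R$-modules, so restriction to $\Lambda$ is injective. The claim now follows from Lemma 5.5.

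\medskip
By Lemma 5.1(b), $\Gamma_0$ has a homological fixed point in $Y_b$. Push it forward to $\cG^+$. By the claim, the result maps to zero in $\HH^0(\Gamma_0;C_*(\cG^+,\cG))$. So $\Gamma_0$ has a homological fixed point in $\cG$. Since $\Theta<\Gamma_0$, this again contradicts Lemma 5.2. \done

\section{Proof of the results}

\head{Proof of the Main Theorem:} Put $c=\min_p(b_p-\epsilon_p)$ and $k=N-c$. Proposition 5.6, applied to a prime at which the minimum is attained, gives $\TC_r(M)\geq k$.

Since $c\leq n-1$ and $N\geq 2n$, we have $N\leq 2k-1$. For each prime $p$ dividing $|F|$, Proposition 3.3 gives a map
$$X\rightarrow J_{N-b_p+\epsilon_p}\subset J_k$$
that is equivariant for a subgroup of $\Gamma$ of index prime to $p$. Any one of these maps is $L^r$-equivariant, and the index of $L^r$ is prime to all the remaining primes. By Proposition 3.4, $\TC_r(M)\leq k$. \done

\head{Proof of Corollary 1:} The number $c$ does not depend on $r$. Hence
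$$\sum_{r\geq 1}\TC_{r+1}(M)\,x^r=\frac{(2n-c)x-(n-c)x^2}{(1-x)^2}.$$
The numerator takes the value $n$ at $x=1$, and a closed aspherical $n$-manifold has category $n$ \cite{EG}. \done

\head{Proof of Corollary 2:} Let $F'$, $L'$ and $c'$ belong to $M'$. The product has holonomy group $F\times F'$, whose Sylow subgroups are cyclic, and it has lattice $L\oplus L'$. If $p$ divides $|F|$, then a Sylow $p$-subgroup acts trivially on $L'$. So passing from $M$ to $M\times M'$ adds $n'$ to $b_p$ and leaves $\epsilon_p$ unchanged. The primes dividing $|F'|$ behave symmetrically. By the Main Theorem,
$$\TC_r(M\times M')=r(n+n')-\min\{c+n',\ c'+n\},$$
which is the stated maximum. \done

\end{document}
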